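\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\title{A short proof of Kostov's connectedness theorem\\ for the Deligne-Simpson problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{ex}[tm]{Example}
\newtheorem{comm}[tm]{Comments}
\newcommand{\C}{\mathbf{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bV}{\overline{\mathcal{V}}}
\newcommand{\bW}{\overline{\mathcal{W}}}
\newcommand{\tV}{\widetilde{\mathcal{V}}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip}
\begin{document}
\maketitle

\begin{abstract}
The Deligne-Simpson problem concerns tuples of matrices from prescribed conjugacy classes with sum $0$ or with product $I$. When one class has distinct eigenvalues, Kostov proved that the variety of these tuples and its closure are connected as soon as there is an irreducible tuple. He also proved that Simpson's two inequalities decide whether there is a tuple with trivial centralizer. We give a short proof of this theorem for arbitrary eigenvalues and arbitrary Jordan forms of the other classes. For sums it is a dimension count, governed by two elementary inequalities for one bilinear form. Products are reduced to sums by Plemelj's theorem. Simpson's existence theorem is not used, and follows from the proof. We also correct the description of the singular points of the closure.

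\medskip
\noindent\textbf{AMS classification index:} 15A24, 14M15, 34M50
\end{abstract}

\section{Introduction}

Let $n\geq2$ and $p\geq2$. Fix conjugacy classes $c_1,\dots,c_{p+1}\subset gl(n,\C)$ whose traces add up to $0$, or classes $C_1,\dots,C_{p+1}\subset GL(n,\C)$ whose determinants multiply to $1$. Put
\begin{align*}
\V&=\{(A_1,\dots,A_{p+1})\mid A_j\in c_j,\ A_1+\dots+A_{p+1}=0\},\\
\W&=\{(M_1,\dots,M_{p+1})\mid M_j\in C_j,\ M_1\cdots M_{p+1}=I\}.
\end{align*}
The $A_j$ can be viewed as the residues of a Fuchsian system on the Riemann sphere, and the $M_j$ as monodromy matrices. The \emph{Deligne-Simpson problem} (DSP) asks when $\V$ or $\W$ contains an \emph{irreducible} tuple, that is, one with no common invariant subspace other than $0$ and $\C^n$. The \emph{weak DSP} asks when it contains a tuple with \emph{trivial centralizer}, that is, one commuting only with scalars.

Replacing each class by its closure gives the \emph{algebraic closures} $\bV$ and $\bW$, which we regard as reduced varieties. They contain the Zariski closures, and hence the topological closures, of $\V$ and $\W$.

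\begin{defi}
The eigenvalues are \emph{generic} if for no $m$ with $0<m<n$ can one select $m$ eigenvalues from each class, respecting multiplicities, with total sum $0$ (for the $c_j$) or total product $1$ (for the $C_j$).
\end{defi}

An invariant subspace provides such a selection, so for generic eigenvalues all tuples are irreducible.

Let $d_j$ be the dimension of the $j$-th class, and let $r_j=\min_\lambda\operatorname{rank}(Y-\lambda I)$ for $Y$ in this class. Simpson \cite{Si} introduced the conditions
\[
(\alpha_n)\quad \sum_j d_j\geq 2n^2-2,\qquad\qquad
(\beta_n)\quad \sum_{i\neq j}r_i\geq n\ \text{ for every }j.
\]
He proved that they are equivalent to $\W\neq\emptyset$ when the eigenvalues are generic and one class has distinct eigenvalues. The DSP is now solved in general, in \cite{CB2} for sums and in \cite{CBS,CBH,Sh1} for products. Our subject is the following theorem of Kostov \cite[Theorem 6]{Ko1}, which we prove in Section~\ref{sproof}.

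\begin{tm}\label{main}
Suppose that one of the classes has $n$ distinct eigenvalues. The following statements hold for $\V$, and likewise for $\W$.

1) For generic eigenvalues $\V$ is smooth and connected (possibly empty).

2) For arbitrary eigenvalues, if $\V$ contains an irreducible tuple, then $\bV$ is an irreducible, hence connected, variety. The irreducible tuples of $\V$ form a connected manifold whose topological closure is $\bV$. In particular the algebraic and topological closures of $\V$ coincide. A point of $\bV$ is singular if and only if it has a non-trivial centralizer or lies outside $\V$.

3) For arbitrary eigenvalues, $\V$ contains a tuple with trivial centralizer if and only if $(\alpha_n)$ and $(\beta_n)$ hold.
\end{tm}

\noindent\textbf{Convention.} \emph{After a cyclic renumbering, the class with distinct eigenvalues is the last one.}

\medskip
The words ``or lies outside $\V$'' are absent from \cite{Ko1}. They change nothing when all classes are diagonalizable, but in general they are needed.

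\begin{ex}\rm
Let $n=2$ and $p=3$. Let $c_1$ be the non-zero nilpotent class, and let $c_2,c_3,c_4$ have eigenvalues $\pm1$. The triple
\[
A_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
A_3=\begin{pmatrix}-1/2&1\\3/4&1/2\end{pmatrix},\qquad A_4=-A_2-A_3
\]
is irreducible, so the sum map $c_2\times c_3\times c_4\to sl(2,\C)$ is a submersion there (Proposition~\ref{tangent}). The variety $\bV$ is isomorphic to the preimage of the quadratic cone $\overline{c_1}$ under this map. It is therefore singular at $(0,A_2,A_3,A_4)$, although this tuple has trivial centralizer.
\end{ex}

\begin{comm}\rm
1) The proof in \cite{Ko1} rests on Simpson's theorem, on its additive analogue, and on results of Bolibrukh and Kostov about the exponents of Fuchsian systems. It studies how the components of $\V$ are permuted when the eigenvalues move, and it deforms direct sums case by case. We need none of these steps. Apart from standard algebraic and analytic geometry, we quote only the two classical facts on Fuchsian systems in part D) of Subsection~\ref{facts}.

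2) Connectedness theorems for more general classes are known, with heavier proofs. For sums, Crawley-Boevey \cite{CB1} uses Kac's theorem and reflection functors. For products with generic eigenvalues, \cite{HLRV,Le} use the characters of $GL(n,\mathbf F_q)$. Shu \cite{Sh2} proves that the quotient $\bW/\!/GL(n,\C)$ is irreducible whenever it is non-empty, by nonabelian Hodge theory and point counting.

3) The idea of projecting to flags, over which the equation $\sum A_j=0$ is linear, comes from \cite{CB1,CB2}. Counting flags together with an endomorphism goes back to Kac \cite{Kac}. The closest earlier argument is Soibelman's \cite{So}. It proves that $\V$ and $\W$ are irreducible for diagonalizable classes with $\sum r_j>2n$, and treats $\W$ through stacks of parabolic bundles. In our setting that inequality leaves out the cases $r_1+\dots+r_p=n$ and $n+1$, among them all the rigid ones. Proposition~\ref{xi} is what lets one count cover every case.

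4) From \cite{Ko1} we keep the splitting of tuples with non-trivial centralizer, the monodromy map, and Schlesinger's integer shifts of the exponents. Proposition~\ref{tangent} and Lemmas~\ref{entries} and~\ref{shift} have counterparts there. All three are proved here, Lemma~\ref{entries} by a different and much shorter argument.
\end{comm}

\section{Preparation for the proof of Theorem~\ref{main}}

\subsection{The tools}\label{facts}

\noindent\textbf{A) The differential of the sum and of the product.}

Orthogonal complements are taken for the form $\tr(XY)$. Put $\Delta=\sum_jd_j-n^2+1$.

\begin{prop}\label{tangent}
The sum map $\prod c_j\to sl(n,\C)$ is a submersion at a point of $\V$ if and only if the centralizer of this point is trivial. At such a point $\V$ is smooth of dimension $\Delta$. The same holds for $\W$ and the product map $\prod C_j\to SL(n,\C)$.
\end{prop}

\noindent\textbf{B) Flags.}

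A \emph{flag} $F$ is a chain $0=F^0\subseteq\dots\subseteq F^w=\C^m$. Its \emph{type} is the sequence $b_k=\dim F^k/F^{k-1}$. Put
\[
\pp(F)=\{Y\mid YF^k\subseteq F^k\ \forall k\},\qquad
\nn(F)=\{Y\mid YF^k\subseteq F^{k-1}\ \forall k\}=\pp(F)^\perp .
\]
Both $\nn(F)$ and the variety of flags of this type have dimension $\frac12(m^2-\sum b_k^2)$. Given a list of numbers $\theta_1,\dots,\theta_w$, we call a matrix $A$ \emph{adapted} to $F$ if $(A-\theta_k)F^k\subseteq F^{k-1}$ for all $k$. The adapted matrices form a translate of $\nn(F)$.

To a conjugacy class $c$ we attach the list of the roots of its minimal polynomial, repeated with their multiplicities and taken in a fixed order. Each $Y\in c$ is then adapted to the flag $K(Y)$ of the spaces $\ker\,(Y-\theta_1)\cdots(Y-\theta_k)$. The following facts are standard; the third is a form of the estimate of Spaltenstein \cite{Sp}.

\begin{prop}\label{flags}
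Let $Y\in c\subset gl(n,\C)$, and let $K=K(Y)$ have type $(m_i)$.

1) One has $\dim c=n^2-\sum m_i^2$ and $\min_\lambda\operatorname{rank}(Y-\lambda I)=n-\max m_i$. The pairs consisting of a flag of type $(m_i)$ and an adapted matrix form an irreducible variety of dimension $\dim c$, which projects onto $\overline c$.

2) If $A$ and $B$ are adapted, for the same list, to flags of types $(a_k)$ and $(b_k)$, then the kernel of $X\mapsto AX-XB$ has dimension at least $\sum a_kb_k$.

3) Consider the $Y$-invariant flags which induce on each $K^i/K^{i-1}$ a flag of a given type $(b_{ik})_k$. They form a set of dimension at most $\frac12\sum_i(m_i^2-\sum_kb_{ik}^2)$.
\end{prop}

\noindent\textbf{C) The form $\xi$.}

For $A_j\in c_j$ let $(\mu_{jk})_k$ be the type of $K(A_j)$. These types are the rows of an array $\mu$, whose last row is $(1,\dots,1)$. Consider integer arrays $\nu$ of the same shape in which all rows have the same sum $|\nu|$, and set
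\[
\xi(\nu,\nu')=(p-1)\,|\nu|\,|\nu'|-\sum_{j,k}\nu_{jk}\nu'_{jk}.
\]
Up to sign, this is the symmetric form of the star-shaped quiver of \cite{CB2}. In \cite{Ko1,Ko2} its values occur as dimensions of spaces of extensions and are estimated case by case. By Proposition~\ref{flags},
\begin{equation}\label{dims}
N:=\tfrac12\sum_j d_j=n^2+\tfrac12\xi(\mu,\mu),\qquad \Delta=2N-n^2+1=n^2+1+\xi(\mu,\mu).
\end{equation}
We call $\nu$ a \emph{type} if its entries are non-negative and $|\nu|>0$. It is then the type of a tuple of flags in $\C^{|\nu|}$. A type is \emph{realized} if some tuple of matrices with sum $0$ is adapted, for the lists of the classes $c_j$, to a tuple of flags of this type.

\begin{prop}\label{xi}
Let $\mu=\nu+\nu'$, where $\nu$ and $\nu'$ are types.

1) If $(\alpha_n)$ and $(\beta_n)$ hold, then $\xi(\nu,\nu')\geq1$.

2) If $\V$ contains an irreducible tuple and both $\nu$ and $\nu'$ are realized, then $\xi(\nu,\nu')\geq2$.
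\end{prop}

For a decomposition $\mu=\nu^1+\dots+\nu^q$ into types, put
\begin{equation}\label{eps}
\varepsilon=\sum_i\xi(\nu^i,\mu-\nu^i)=\xi(\mu,\mu)-\sum_i\xi(\nu^i,\nu^i).
\end{equation}
Thus $(\alpha_n)$ and $(\beta_n)$ imply $\varepsilon\geq q$ whenever $q\geq2$.

\medskip
\noindent\textbf{D) Fuchsian systems.}

Let $a=(a_1,\dots,a_p)$ range over a small polydisc $D$ on which the $a_j$ are distinct, and let $a_{p+1}=\infty$. A tuple $A$ with sum $0$ defines the system
\begin{equation}\label{fuchs}
\frac{dX}{dt}=\sum_{j=1}^p\frac{A_j}{t-a_j}\,X,
\end{equation}
whose residue at $\infty$ is $A_{p+1}$. Let $X$ be the solution equal to $I$ at a base point $t_0$. Continuation around $a_j$ turns $X$ into $XM_j$. We choose $t_0$ and the loops independently of $a\in D$, and so that $M_1\cdots M_{p+1}=I$.

The \emph{monodromy} $\phi(a,A)=(M_1,\dots,M_{p+1})$ is holomorphic in $(a,A)$ and commutes with conjugation. An invariant subspace of $A$ is invariant for $\phi(a,A)$. We use two classical results, for which see \cite[\S\S16, 18]{IY}.

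\smallskip
\emph{Local form.} The eigenvalues of $M_j$ are those of $\exp(2\pi iA_j)$. If no two eigenvalues of $A_j$ differ by a non-zero integer, then $X=H_j(z)\,z^{A_j}G_j$ near $a_j$. Here $z=t-a_j$ (or $z=1/t$ at $\infty$), $H_j$ is holomorphic, $H_j(0)=I$, and $G_j$ is constant. In particular $M_j=G_j^{-1}\exp(2\pi iA_j)G_j$.

\smallskip
\emph{Plemelj's theorem.} Every tuple with product $I$ and with $M_{p+1}$ diagonalizable is the monodromy of a system (\ref{fuchs}), with prescribed poles, in which the eigenvalues of $A_1,\dots,A_p$ have real parts in $[0,1)$.

\smallskip
The normalization of the eigenvalues comes with the usual proof, which glues a bundle from local systems with these exponents and then modifies it at $a_{p+1}$ only; see also \cite[\S5.2.1]{CC}.

\subsection{Proofs of the propositions}

\head{Proof of Proposition~\ref{tangent}:}

The image of the differential of the sum consists of the matrices $\sum[Z_j,A_j]$. Its orthogonal complement is the centralizer of the tuple. For the product, the image consists of the matrices $\sum P_j(Z_j-M_jZ_jM_j^{-1})P_j^{-1}$, where $P_j=M_1\cdots M_{j-1}$. A matrix $Y$ is orthogonal to all of them if and only if $P_j^{-1}YP_j$ commutes with $M_j$ for every $j$. By induction on $j$, this means that $Y$ commutes with all $M_j$. Now apply the implicit function theorem.\hfill$\Box$

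\head{Proof of Proposition~\ref{flags}:}

$1^0$. If $\theta_i$ is the $l$-th occurrence of an eigenvalue in the list, then $m_i$ is the number of its Jordan blocks of size at least $l$. So the centralizer of $Y$ has dimension $\sum m_i^2$, and the largest eigenspace has dimension $\max m_i$. The pairs form an affine bundle over the flag variety, of total dimension $\dim c$. Since the flag variety is projective, their image is closed. It is irreducible and contains $c$, so it equals $\overline c$.

$2^0$. Let $F_A$ and $F_B$ be the two flags. The map sends the space $\{X\mid XF_B^k\subseteq F_A^k\ \forall k\}$ into its subspace $\{X\mid XF_B^k\subseteq F_A^{k-1}\ \forall k\}$, which has codimension $\sum a_kb_k$.

$3^0$. Let $P$ be the stabilizer of $K$ in $GL(n,\C)$. A flag $F$ inducing the types $(b_{ik})$ admits a basis with $b_{ik}$ vectors labelled $(i,k)$, such that $K^i$ is spanned by the vectors with first label $\leq i$, and $F^k$ by those with second label $\leq k$. Hence these flags, invariant or not, form one $P$-orbit $O$. Counting matrix entries in this basis gives
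\[
\dim O=\sum_{i\leq i',\,k>k'}b_{ik}b_{i'k'},\qquad
\dim\bigl(\nn(K)\cap\pp(F)\bigr)=\dim\nn(K)-\sum_{i<i',\,k>k'}b_{ik}b_{i'k'}.
\]
So the pairs $(F,Y')$ with $F\in O$ and with $Y'\in\pp(F)$ adapted to $K$ form a set of dimension at most $\dim\nn(K)+\sum_i\sum_{k>k'}b_{ik}b_{ik'}$. The $P$-orbit of $Y$ is the fibre over $K$ of the map $Y'\mapsto K(Y')$ on $c$, so its dimension is $\frac12\dim c=\dim\nn(K)$. All its points are adapted to $K$, and their sets of invariant flags in $O$ are isomorphic. Subtracting $\dim\nn(K)$ gives the bound.\hfill$\Box$

\head{Proof of Proposition~\ref{xi}:}

Put $m=|\nu|$ and $m'=|\nu'|$. The last rows of $\nu$ and $\nu'$ consist of zeros and ones, in complementary positions.

$1^0$. For $j\leq p$, the bound $\mu_{jk}\leq n-r_j$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{cs}
\sum_k\nu_{jk}\nu'_{jk}\leq(n-r_j)\sum_k\frac{\nu_{jk}\nu'_{jk}}{\mu_{jk}}
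=(n-r_j)\Bigl(m-\sum_k\frac{\nu_{jk}^2}{\mu_{jk}}\Bigr)\leq(n-r_j)\frac{mm'}n .
\end{equation}
Summing over $j$ and using $(\beta_n)$, we get
\[
\xi(\nu,\nu')\geq(r_1+\dots+r_p-n)\,\frac{mm'}n\geq0 .
\]
Suppose that $\xi(\nu,\nu')=0$. Then $r_1+\dots+r_p=n$, and (\ref{cs}) consists of equalities for all $j\leq p$. The last of them gives $\nu_{jk}=m\mu_{jk}/n$, so $0<\nu_{jk}<\mu_{jk}$. The first then gives $\mu_{jk}=n-r_j\geq2$ for all $k$. Hence $d_j=nr_j$ for $j\leq p$, and $\sum_{j\leq p+1}d_j=2n^2-n$. Now $(\alpha_n)$ forces $n=2$. But then $r_1=\dots=r_p=0$, a contradiction.

$2^0$. For part 2) we first show that $\xi(\nu,\mu)\geq0$, by the argument of Scott \cite{Sc}. Let $A\in\V$ be irreducible, and let the tuple $B$ realize $\nu$. On the space $L$ of $n\times m$ matrices put $T_jX=A_jX-XB_j$. Since $\sum T_j=0$, the maps
\[
L\longrightarrow\bigoplus_j\operatorname{Im}T_j\longrightarrow L,\qquad
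X\mapsto(T_jX)_j,\qquad (X_j)_j\mapsto\sum_jX_j
\]
have composition zero. If all $T_jX$ vanish, then $\operatorname{Im}X$ is $A$-invariant of dimension $<n$, so $X=0$. Thus the first map is injective. An $m\times n$ matrix $S$ orthogonal to all $\operatorname{Im}T_j$ satisfies $SA_j=B_jS$. Its kernel is non-zero and $A$-invariant, so $S=0$. Thus the second map is surjective. By part 2) of Proposition~\ref{flags},
\[
2mn\leq\sum_j\operatorname{rank}T_j\leq(p+1)mn-\sum_{j,k}\mu_{jk}\nu_{jk},
\]
which says that $\xi(\nu,\mu)\geq0$. In the same way $\xi(\nu',\mu)\geq0$.

$3^0$. Suppose that $\xi(\nu,\nu')\leq1$. Then $\xi(\nu,\nu)\geq-1$ by $2^0$. This number is even, being congruent to $(p-1)m-(p+1)m$ modulo $2$. So $\xi(\nu,\nu)\geq0$, and likewise $\xi(\nu',\nu')\geq0$. For $\delta=m'\nu-m\nu'$, bilinearity now gives $\xi(\delta,\delta)\geq-2mm'$. On the other hand $|\delta|=0$, and the last row alone gives
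\[
\xi(\delta,\delta)=-\sum_{j,k}\delta_{jk}^2\leq-(m\,m'^2+m'm^2)=-n\,mm'.
\]
Hence $n=2$ and $m=1$. But then $\xi(\nu,\nu)=(p-1)-(p+1)<0$, a contradiction.\hfill$\Box$

\section{Proof of Theorem~\ref{main}}\label{sproof}

We take the three parts in reverse order. The lemmas stated on the way are proved in Section~\ref{slemmas}.

\head{Proof of part 3):}

$1^0$. \emph{The conditions are necessary, for sums and for products.}

The conjugates of a tuple with trivial centralizer form a set of dimension $n^2-1$. So $\Delta\geq n^2-1$ by Proposition~\ref{tangent}, and this is $(\alpha_n)$.

Suppose that $\sum_{i\neq j}r_i<n$, and choose $\lambda_i$ with $\operatorname{rank}(A_i-\lambda_i)=r_i$. There are a non-zero column $u$ and a non-zero row $v$ with $(A_i-\lambda_i)u=0$ and $v(A_i-\lambda_i)=0$ for all $i\neq j$. The rank one matrix $uv$ commutes with these $A_i$, hence also with $A_j$, so the centralizer is not trivial. The same argument applies to the matrices $M_i$.

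\smallskip
In $2^0$--$5^0$ we assume $(\alpha_n)$ and $(\beta_n)$.

\smallskip
$2^0$. \emph{Over a tuple of flags the additive problem is linear.}

Let $\F$ be the variety of tuples of flags $F=(F_1,\dots,F_{p+1})$ of type $\mu$. It is irreducible of dimension $N$. Put
\[
\tV=\Bigl\{(F,A)\Bigm| F\in\F,\ \text{each $A_j$ is adapted to $F_j$},\ \sum A_j=0\Bigr\}.
\]
By Proposition~\ref{flags}, $\tV$ projects onto $\bV$. Each of $\tV$ and $\bV$ is cut out by $n^2-1$ equations in an irreducible variety of dimension $2N$. So all their components have dimension at least $\Delta$.

Let $E(F)$ be the algebra $\bigcap_j\pp(F_j)$. The sum map $\bigoplus_j\nn(F_j)\to gl(n,\C)$ has image $E(F)^\perp$. Therefore the fibre of $\tV$ over $F$ is empty or is an affine space of dimension
\begin{equation}\label{fibre}
N-n^2+\dim E(F).
\end{equation}
Let $U\subseteq\F$ be the open set where $E(F)=\C I$. For $F\in U$ the image is all of $sl(n,\C)$, so the fibre is not empty. Thus $\tV$ is an affine bundle over $U$.

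\smallskip
$3^0$. \emph{The set $U$ is not empty, and hence neither is $\bV$.}

Let $Y\in E(F)$ be non-scalar, and let $K=K(Y)$ have type $(m_1,\dots,m_q)$; then $q\geq2$. The tuples of flags induced by $F$ on the spaces $K^i/K^{i-1}$ have types $\nu^i$ with sum $\mu$. Fix these types and the conjugacy class of $Y$. By parts 1) and 3) of Proposition~\ref{flags}, the corresponding pairs $(F,Y)$ form a set of dimension at most
\begin{equation}\label{count}
n^2-\sum_im_i^2+\frac12\sum_{i,j}\Bigl(m_i^2-\sum_k(\nu^i_{jk})^2\Bigr)
=n^2+\frac12\sum_i\xi(\nu^i,\nu^i)=N-\frac\varepsilon2,
\end{equation}
see (\ref{dims}) and (\ref{eps}). This is less than $N$. If $F\notin U$, then the algebra $E(F)$ contains a non-scalar matrix which is nilpotent or idempotent. Such matrices fall into finitely many classes, so $\dim(\F\setminus U)<N$.

\smallskip
$4^0$. \emph{The variety $\V$ contains a tuple with trivial centralizer.}

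Let $A\in\bV$. A matrix commuting with $A_{p+1}$ is diagonalizable, so any non-scalar element of the centralizer splits $A$ into a direct sum. Repeating this, we write $A$ as a direct sum of $q\geq1$ tuples $A^i$ with trivial centralizers, of sizes $m_i$.

Choose $F\in\F$ to which $A$ is adapted. On the successive quotients of the partial direct sums, $F$ induces flags to which the $A^i$ are adapted. Their types $\nu^i$ add up to $\mu$. By part 2) of Proposition~\ref{flags}, the class of $A^i_j$ has dimension at most $m_i^2-\sum_k(\nu^i_{jk})^2$.

There are finitely many possibilities for these types and classes; fix one. By Proposition~\ref{tangent}, $A^i$ depends on at most $m_i^2+1+\xi(\nu^i,\nu^i)$ parameters. The decomposition of $\C^n$ depends on $n^2-\sum m_i^2$ parameters. So the tuples $A$ under consideration form a set of dimension at most
\[
n^2+q+\sum_i\xi(\nu^i,\nu^i)=\Delta-1+q-\varepsilon .
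\]
For $q\geq2$ this is less than $\Delta$. The tuples with $q=1$ outside $\V$ also form a set of dimension less than $\Delta$, by Proposition~\ref{tangent} applied to their smaller classes. Since $\dim\bV\geq\Delta$, some tuple has $q=1$ and lies in $\V$.

\smallskip
$5^0$. \emph{The variety $\W$ contains a tuple with trivial centralizer.}

For $j\leq p$ let $c_j$ be the class with $\exp(2\pi i\,c_j)=C_j$ whose eigenvalues have real parts in $[0,1)$. The exponential preserves the Jordan structure and is a homeomorphism $\overline{c_j}\to\overline{C_j}$.

Let $\sigma_1,\dots,\sigma_n$ be the eigenvalues of $C_{p+1}$, and put
\[
\Lambda=\Bigl\{\lambda\in\C^n\Bigm|\exp(2\pi i\lambda_k)=\sigma_k\ \forall k,\quad\sum_k\lambda_k+\sum_{j\leq p}\tr c_j=0\Bigr\}.
\]
This set is not empty, because the determinants multiply to $1$. For $\lambda\in\Lambda$ let $\V_\lambda$ be the variety $\V$ defined by $c_1,\dots,c_p$ and the class of $\operatorname{diag}(\lambda)$. These classes have the same $d_j$ and $r_j$ as the $C_j$. The local form applies at every pole. So $\phi$ maps $D\times\bV_\lambda$ to $\bW$, and the preimage of $\W$ is $D\times\V_\lambda$.

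By $4^0$ there is a tuple $A\in\V_\lambda$ with trivial centralizer. Let $Y$ commute with $\phi(a,A)$, so that $XYX^{-1}$ is single-valued. The matrix $G_jYG_j^{-1}$ commutes with $\exp(2\pi iA_j)$, hence with $A_j$, which is a polynomial in $\exp(2\pi iA_j)$. Therefore $XYX^{-1}=H_jG_jYG_j^{-1}H_j^{-1}$ is holomorphic at each pole. It is thus constant, equal to its value $Y$ at $t_0$. So $Y$ commutes with $X$, hence with all $A_j$, and is scalar.

\head{Proof of part 2):}

$6^0$. \emph{If $\V$ contains an irreducible tuple, then $\bV$ is irreducible.}

Conditions $(\alpha_n)$ and $(\beta_n)$ hold by $1^0$. Let $\mathcal P$ be the set of pairs $(F,Y)$ such that $F$ lies in the image of $\tV$ and $Y\in E(F)$ is not scalar. Take such a pair, and let $Y$ have $s$ different eigenvalues. We claim that $\varepsilon\geq2s$, in the notation of $3^0$.

The terms $\xi(\nu^i,\mu-\nu^i)$ of $\varepsilon$ correspond to the roots of the minimal polynomial of $Y$, and each term is at least $1$. So a multiple root contributes at least $2$. Suppose that the $i$-th root is simple, and let $\pi$ be the spectral projector onto its eigenspace. As a polynomial in $Y$, it preserves the flags $F_j$, and it identifies $K^i/K^{i-1}$ with $\operatorname{Im}\pi$. Hence $F$ is the direct sum of its restrictions to $\operatorname{Im}\pi$ and $\ker\pi$, whose types are $\nu^i$ and $\mu-\nu^i$. If $(F,A)\in\tV$, then the two diagonal blocks of $A$ realize these two types. By part 2) of Proposition~\ref{xi}, this root also contributes at least $2$. The claim follows.

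The classes of $Y$ with a given Jordan structure depend on $s$ parameters. By (\ref{count}), each of them contributes to $\mathcal P$ a set of dimension at most $N-s$. So $\dim\mathcal P\leq N$. A non-empty fibre of $\mathcal P$ over $F$ has dimension $\dim E(F)$. Comparing with (\ref{fibre}), we see that the part of $\tV$ over $\F\setminus U$ has dimension at most
\[
N-n^2+\dim\mathcal P\leq2N-n^2<\Delta .
\]
It therefore contains no component of $\tV$. So $\tV$ is the closure of an affine bundle over $U$. It is irreducible, and so is its image $\bV$.

\smallskip
$7^0$. \emph{If $\W$ contains an irreducible tuple, then $\bW$ is irreducible.}

We keep the notation of $5^0$, and write $e_1,\dots,e_n$ for the standard basis of $\C^n$.

\begin{lm}\label{entries}
Let $S$ be the set of irreducible tuples of $\V_\lambda$ with $A_{p+1}=\operatorname{diag}(\lambda)$. The tuples such that for all $l\neq k$ one of the entries $(A_1)_{lk},\dots,(A_p)_{lk}$ is non-zero are dense in $S$.
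\end{lm}

\begin{lm}\label{shift}
Let $A\in\V_\lambda$ with $A_{p+1}=\operatorname{diag}(\lambda)$, and let $l\neq k$. If $\sum_{j\leq p}a_j(A_j)_{lk}\neq0$, then $\phi(a,A)=\phi(a,A')$ for some $A'\in\V_{\lambda+e_k-e_l}$.
\end{lm}

Let $Z_\lambda$ be the Zariski closure of $\phi(D\times\bV_\lambda)$. By Plemelj's theorem, $\bW=\bigcup_{\lambda\in\Lambda}Z_\lambda$. Call $\lambda$ \emph{good} if $Z_\lambda$ contains an irreducible tuple of $\W$. By hypothesis, some $\lambda$ is good.

Let $\lambda$ be good. The irreducible tuples of $\W$ form a Zariski open subset of $\bW$, so one of them equals $\phi(a,A)$ with $A\in\bV_\lambda$. This $A$ is irreducible and lies in $\V_\lambda$, so $\bV_\lambda$ is irreducible by $6^0$. Recall that a non-empty Zariski open subset of an irreducible variety is connected and dense in the usual topology. Hence the irreducible tuples of $\V_\lambda$ form a connected manifold, dense in $\bV_\lambda$. Thus $Z_\lambda$ is the Zariski closure of a holomorphic image of a connected manifold. It is irreducible, because holomorphic functions on such a manifold have no zero divisors.

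Fix $l\neq k$. By Lemma~\ref{entries}, the pairs $(a,A)$ which satisfy the hypothesis of Lemma~\ref{shift} after a conjugation are dense in $D\times\bV_\lambda$. Hence $Z_\lambda\subseteq Z_{\lambda+e_k-e_l}$. In particular $\lambda+e_k-e_l$ is good, and exchanging $k$ and $l$ gives the opposite inclusion. Any two points of $\Lambda$ are joined by steps of the form $e_k-e_l$. So all the $Z_\lambda$ coincide, and $\bW=Z_\lambda$ is irreducible.

\smallskip
$8^0$. \emph{The remaining assertions, for $\V$ and for $\W$.}

The irreducible tuples of $\V$ form a non-empty Zariski open subset of the irreducible variety $\bV$. This subset is therefore connected and dense in the usual topology. By Proposition~\ref{tangent}, all points of $\V$ with trivial centralizer are smooth. The same holds for $\W$. The next lemma completes the proof of part 2).

\begin{lm}\label{sing}
Suppose that the tuples of $\V$ with trivial centralizer are dense in $\bV$. Then every smooth point of $\bV$ is such a tuple. The same holds for $\W$.
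\end{lm}

\head{Proof of part 1):}

$9^0$. For generic eigenvalues all tuples are irreducible. By part 2), $\V$ and $\W$ are connected manifolds if they are not empty. By part 3), they are non-empty exactly when $(\alpha_n)$ and $(\beta_n)$ hold, which recovers Simpson's theorem.\hfill$\Box$

\section{Proofs of the lemmas}\label{slemmas}

\head{Proof of Lemma~\ref{entries}:}

As in Proposition~\ref{tangent}, $S$ is a manifold, and its tangent vectors at $A$ are the tuples $([Z_i,A_i])_{i\leq p}$ with sum $0$. In a given non-empty open subset of $S$ choose $A$ with as many non-zero entries as possible. Every entry which vanishes at $A$ then vanishes on $S$ near $A$.

Write $l\to k$ if $l=k$ or if some $(A_i)_{lk}$ is non-zero. We show that this relation is transitive. Suppose that $l\to m\to k$ but not $l\to k$, so that $l,m,k$ are distinct. Put $x_i=(A_i)_{lm}$ and $y_i=(A_i)_{mk}$, and choose $j$ with $x_j\neq0$. Define a matrix $R$ by
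\[
R_{mb}=\frac{(A_j)_{mb}}{\lambda_m-\lambda_b},\qquad R_{bm}=\frac{(A_j)_{bm}}{\lambda_m-\lambda_b}\qquad(b\neq m),
\]
its other entries being $0$. With $E_{mm}$ denoting a matrix unit, we have
\[
\sum_{i\leq p}[R,A_i]=[A_{p+1},R]=[E_{mm},A_j].
\]
So $Z_j=R-E_{mm}$ and $Z_i=R$ for $i\neq j$ define a tangent vector to $S$. Its entries in position $(l,k)$ must vanish:
\[
\frac{x_jy_i}{\lambda_m-\lambda_l}-\frac{x_iy_j}{\lambda_m-\lambda_k}=0\qquad(i=1,\dots,p).
\]
Since $\lambda_l\neq\lambda_k$, the case $i=j$ gives $y_j=0$. Then all $y_i$ vanish, contrary to $m\to k$.

By transitivity, for each $k$ the span of the vectors $e_l$ with $l\to k$ is invariant under all $A_i$. Since $A$ is irreducible, $l\to k$ holds for all $l$ and $k$.\hfill$\Box$

\head{Proof of Lemma~\ref{shift}:}

Near $\infty$ write $X=H\,t^{-A_{p+1}}G$ with $H=I+Q/t+O(t^{-2})$. Substitution in (\ref{fuchs}) gives $\sum a_jA_j=[A_{p+1},Q]-Q$, so $h=Q_{lk}\neq0$. Put $P(t)=I-(t/h)E_{kl}$, a polynomial matrix of determinant $1$.

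The $k$-th column of $PH$ is $O(1/t)$, the $l$-th column is $O(t)$, and the other columns are bounded. So $PH=\widetilde H\,t^{E_{ll}-E_{kk}}$ with $\widetilde H$ holomorphic at $\infty$. It is invertible there, because $\det\widetilde H=\det H$. Hence $PX$ solves a Fuchsian system with the same poles. Its residue at $a_j$ is $P(a_j)A_jP(a_j)^{-1}$ for $j\leq p$, and its residue at $\infty$ is conjugate to $\operatorname{diag}(\lambda+e_k-e_l)$. The matrix $P(t_0)^{-1}PX$ solves a conjugate system, equals $I$ at $t_0$, and has the same monodromy as $X$.\hfill$\Box$

\head{Proof of Lemma~\ref{sing}:}

We combine two standard arguments.

$1^0$. Let $\mathcal X=\prod\overline{c_j}$, an irreducible variety of dimension $2N$. Let $f:\mathcal X\to sl(n,\C)$ be the sum, so that $\bV=f^{-1}(0)$. (For $\W$, take $\prod\overline{C_j}$ and the product, written in local coordinates on $SL(n,\C)$ at $I$.)

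Let $A$ be a smooth point of $\bV$. By hypothesis $\bV$ has dimension $\Delta$ there. Choose an affine linear map $g$ to $\C^\Delta$ which gives local coordinates on $\bV$ at $A$. Then $A$ is isolated in its fibre under $(f,g):\mathcal X\to\C^{2N}$. So this map presents a small neighbourhood of $A$ in $\mathcal X$ as a finite branched covering of a ball.

The neighbourhood contains a tuple $A'\in\V$ with trivial centralizer. By the choice of $g$, this tuple is the only point of its fibre. By Proposition~\ref{tangent}, $(f,g)$ is a local biholomorphism at $A'$. So the covering has one sheet, and it is a biholomorphism by Riemann's extension theorem. Thus $\mathcal X$ is smooth at $A$, and $f$ is a submersion there.

$2^0$. By Proposition~\ref{tangent}, it remains to show that a smooth point $B$ of the closure of a class $c$ lies in $c$. The tangent space $T=T_B\overline c$ contains $[gl(n,\C),B]$, so $T^\perp$ commutes with $B$. Hence $Z\mapsto[Z,B]$ induces a map $gl(n,\C)/T^\perp\to T$, whose rank is the dimension of the class of $B$.

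On the smooth part of $\overline c$ we obtain a morphism between two vector bundles of rank $\dim c$. Its determinant vanishes exactly outside $c$. The zero set of this determinant is empty or has codimension $1$. But $\overline c\setminus c$ has codimension at least $2$, since it is a finite union of classes and all classes have even dimension. So the zero set is empty.\hfill$\Box$

\end{document}
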